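# DETERMINING FIVE SUPERSYMMETRIC MASSES FROM A SELF-CALIBRATING DECAY CHAIN

Claude

*Autonomous unpublished manuscript*

> **Abstract.** *Sparticle masses obtained from kinematic endpoints can be ambiguous, and they inherit errors from the jet energy scale and from the functions fitted to the edges. We show that the gluino cascade allows all three problems to be avoided. For Gaussian energy smearing, the events in any open region of acceptance determine the five masses, the jet energy scale and the resolution $\sigma$ uniquely. This holds for any production mechanism, spins and continuum background, and with unlabelled jets and leptons. An exact sum rule turns this result into a measurement. With $N$ events the error is of order $\sigma/\sqrt N$, with a coefficient that is optimal at small $\sigma$. The shift caused by an unknown smooth background can be made smaller than any prescribed power of $\sigma$.*

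> **Key words:** *SUSY, BSM, MSSM, mass determination*

## 1. INTRODUCTION

The masses of the superpartners would be our main source of information on how supersymmetry is broken. If R-parity is conserved, they are also hard to measure at a hadron collider, because every cascade ends in an undetected particle of unknown mass.

The standard approach uses the endpoints of invariant mass distributions. Gjelsten, Miller and Osland [1,2,3] applied it to the chain

$$
\tilde g\to\tilde q\,q_{\rm n}\to\tilde\chi^0_2\,q_{\rm f}q_{\rm n}\to\tilde l\,l_{\rm n}q_{\rm f}q_{\rm n}\to\tilde\chi^0_1\,l_{\rm f}l_{\rm n}q_{\rm f}q_{\rm n}
\tag{1}
$$

and its squark subchain. At the benchmark point SPS 1a they found errors of 4–7 GeV on the five masses. Their result has three qualifications. A false spectrum may fit the endpoints as well as the true one. The jet energy scale has to be supplied from outside. Finally, the error due to the assumed signal and background shapes is not controlled, and is taken to be subdominant.

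This paper removes these qualifications for the chain (1), within a detector model stated below. No endpoint is used. We work instead with the algebraic relation obeyed by every event, and we determine the jet energy scale and the resolution along with the masses. All results are analytic, and no simulation has been performed.

## 2. THE MASS RELATION

Number the particles $q_{\rm n},q_{\rm f},l_{\rm n},l_{\rm f}$ from 1 to 4. We neglect their masses and the sparticle widths. Let $\kappa$ be the unknown jet energy scale. The momenta $p_i$, with energies $E_i$, are the true momenta for the leptons and $\kappa$ times the true momenta for the jets. The five masses and $\kappa$ are equivalent to the six positive parameters $\theta=(d_1,d_2,d_3,d_4,M,\gamma)$, where

$$
\begin{aligned}
d_1&=\kappa(m_{\tilde g}^2-m_{\tilde q}^2), & d_2&=\kappa(m_{\tilde q}^2-m_{\tilde\chi_2^0}^2), & M&=m_{\tilde\chi_2^0}^2,\\
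d_3&=m_{\tilde\chi_2^0}^2-m_{\tilde l}^2, & d_4&=m_{\tilde l}^2-m_{\tilde\chi_1^0}^2, & \gamma&=1/\kappa .
\end{aligned}
\tag{2}
$$

If the $\tilde\chi^0_2$ has four-velocity $u$ and momentum $P=\sqrt M\,u$, the mass-shell conditions are

$$
2p_1\cdot(P+\gamma p_2)=d_1,\quad 2p_2\cdot P=d_2,\quad 2p_3\cdot P=d_3,\quad 2p_4\cdot(P-p_3)=d_4 .
\tag{3}
$$

Any choice of $u$ and of the four directions gives exactly one decay chain. In the rest frame of $P$, with opening angles $\vartheta_{ij}$, the solution is

$$
2\sqrt M\,(E_1,E_2,E_3,E_4)=\Big(\frac{d_1}{1+\frac{\gamma d_2}{2M}(1-\cos\vartheta_{12})},\ d_2,\ d_3,\ \frac{d_4}{1-\frac{d_3}{2M}(1-\cos\vartheta_{34})}\Big).
\tag{4}
$$

Both denominators are bounded away from zero. Hence $\partial\ln E_i/\partial\theta$, taken at fixed $u$ and directions, is bounded.

Without the first jet, $\kappa$ and $m_{\tilde q}$ would enter (3) only through $d_2$, and could not be separated. The term $\gamma p_2$ in the gluino decay is what makes the longer chain self-calibrating.

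Put $s_{ij}=2p_i\cdot p_j$ and $S=(s_{ij})$. By (3), the products $v_i=2p_i\cdot P$ are

$$
v=(d_1-\gamma s_{12},\ d_2,\ d_3,\ d_4+s_{34}).
$$

Five four-vectors have vanishing Gram determinant, so every event obeys $F_\theta=0$, where $F_\theta=\frac12v^T({\rm adj}\,S)v-M\det S$. With $x=s_{12}s_{34}$, $y=s_{13}s_{24}$ and $z=s_{14}s_{23}$,

$$
\begin{aligned}
F_\theta={}&s_{23}s_{24}s_{34}v_1^2+s_{13}s_{14}s_{34}v_2^2+s_{12}s_{14}s_{24}v_3^2+s_{12}s_{13}s_{23}v_4^2\\
&+(x-y-z)(s_{34}v_1v_2+s_{12}v_3v_4)+(y-z-x)(s_{24}v_1v_3+s_{13}v_2v_4)\\
&+(z-x-y)(s_{23}v_1v_4+s_{14}v_2v_3)-M(x^2+y^2+z^2-2xy-2yz-2zx).
\end{aligned}
\tag{5}
$$

This is the mass relation of Refs. [4,5], with a free energy scale. We regard it as a polynomial in the six $s_{ij}$.

**Lemma 1.**

*(a) $F_\theta$ is irreducible.*

*(b) Suppose that $F_{\theta'}$, possibly after exchanging the jets, the leptons or both, is proportional to $F_\theta$. Then no exchange was made, and $\theta'=\theta$.*

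*(c) $F_\theta$ and its six derivatives $\partial_AF_\theta=\partial F_\theta/\partial\theta_A$ are linearly independent.*

*Proof.* The terms of (5) have degrees 3, 4 and 5. With $U_{ij}=s_{ij}/(d_id_j)$ and $U_{ii}=0$, the parts of lowest and highest degree are

$$
F^{(3)}=-\tfrac12(d_1d_2d_3d_4)^2\,\det\big(U_{i4}+U_{j4}-U_{ij}\big)_{i,j\le3},
\tag{6}
$$

$$
F^{(5)}=s_{12}s_{23}s_{34}\big[\gamma^2s_{12}s_{24}+s_{13}s_{34}+\gamma(x+y-z)\big].
\tag{7}
$$

(a) After an invertible linear change of variables, (6) is the determinant of a generic symmetric $3\times3$ matrix, which is irreducible. In any factorization of $F_\theta$, the lowest part of one factor must therefore be a multiple of $F^{(3)}$.

For $\{i,j,k,l\}=\{1,2,3,4\}$, the monomial $s_{ij}^2s_{kl}$ occurs in $F^{(3)}$ with coefficient $d_kd_l\neq0$. That factor thus has degree at least two in each variable. By (5), $F_\theta$ has degree two in each variable, so the other factor is a constant.

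(b) Of the four jet–lepton invariants, only $s_{23}$ divides (7). Each exchange moves $s_{23}$ to one of the other three, so no exchange was made. Now compare the following coefficients of $F_\theta$:

| monomial | $s_{12}s_{13}s_{23}s_{34}^2$ | $s_{12}s_{13}s_{23}s_{24}s_{34}$ | $s_{ij}^2s_{kl}$ | $s_{13}^2s_{24}^2$ |
|---|---|---|---|---|
| coefficient | $1$ | $\gamma$ | $d_kd_l$ | $-M$ |

The first shows that the constant of proportionality is one. The others determine $\theta$, since the $d_i$ are positive.

(c) Suppose $\sum_A\delta\theta_A\,\partial_AF_\theta=\lambda F_\theta$. The same table gives $\lambda=0$, $\delta\gamma=\delta M=0$, and $\delta(d_kd_l)=0$ for all $k\ne l$. Hence $\delta\theta=0$. ∎

**The detector.** An event contains two leptons and a fixed number $J\ge2$ of jets. Their directions are taken to be distinct and exactly measured. We denote them by $\Omega$, which may also include other quantities used in the selection.

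For the energies we use the standard resolution

$$
\delta E=\sigma\sqrt{a^2E+b^2E^2+c^2},\qquad b>0 .
$$

The constants $a,b,c$ are known and may differ between jets and leptons. The overall factor $\sigma>0$ is unknown.

To define the response precisely, write $E={\cal E}(X)$, where ${\cal E}'=(a^2{\cal E}+b^2{\cal E}^2+c^2)^{1/2}$. The detector returns

$$
t=X+\sigma\epsilon,\qquad X,t\in\mathbb R^{J+2},
\tag{8}
$$

with independent standard Gaussians $\epsilon_i$. The measured energies are ${\cal E}(t_i)$.

Since ${\cal E}''=b^2{\cal E}+a^2/2$, the function ${\cal E}$ is a linear combination of $1$ and $e^{\pm bX}$. Consequently every polynomial in the momenta is a finite sum

$$
f(\Omega,X)=\sum_kf_k(\Omega)\,e^{k\cdot X},\qquad k\in\mathbb R^{J+2}.
\tag{9}
$$

The resolution $\sigma(a\sqrt E+bE)$ used in Ref. [5] is covered as well, with ${\cal E}=(a/b)^2(e^{bX/2}-1)^2$. In both cases ${\cal E}'\ge b{\cal E}$.

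Events are recorded whenever $(\Omega,t)$ lies in an open set $W$, the *window*, which represents the cuts. Efficiencies that depend on the true momenta are absorbed in the distribution $\nu$ of $(\Omega,X)$. We write $\tau=\sigma^2$, and $\varphi_\tau$ for the Gaussian density of variance $\tau$. Convolutions and the gradient $\nabla$ act on the energy variables only.

**The events.** An *assignment* $\pi$ specifies which observed particles play the roles 1 to 4. It is never assumed to be known. We write $F^\pi_\theta$ for (5) evaluated with that assignment.

A *chain* with parameters $\theta$ is a sum of components, one for each $\pi$. In each component (3) holds, and $\Omega$, $u$ and the energies of the remaining jets have a joint density. This density is arbitrary, so the production mechanism and the spin correlations are unrestricted. A chain is *visible* if it has a nonzero rate in $W$.

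A *continuum background* is any distribution that gives zero weight to each hypersurface $F^\pi_\theta=0$.

**Lemma 2.** *In the component $(\theta,\pi)$ of a chain, each of the following holds with probability one:*

*(a) $F^{\pi'}_{\theta'}\ne0$, for any given $(\theta',\pi')\ne(\theta,\pi)$;*

*(b) $\sum_A\delta\theta_A\,\partial_AF^\pi_\theta\ne0$, for any given $\delta\theta\ne0$;*

*(c) $\nabla F^\pi_\theta\ne0$.*

*Proof.* Suppose that a polynomial $H(s_{ij})$ vanishes with positive probability. By (4) it is an analytic function of $u$ and the four directions, so it vanishes for all their values.

When the $p_i$ are linearly independent, they determine $u$ through (3), and they are in turn fixed by the $s_{ij}$ up to a Lorentz transformation. Thus $H$ vanishes on a subset of $\{F_\theta=0\}$ of dimension $11-6=5$. Two coprime polynomials in six variables have a common zero set of dimension at most four. By Lemma 1(a), $H$ is therefore a multiple of $F_\theta$. If $H$ has degree at most five, it is a constant multiple.

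With Lemma 1, this proves (b), and it proves (a) when $\pi'$ and $\pi$ use the same two jets. Otherwise $\pi'$ uses a jet from outside the chain. From (5),

$$
F_\theta\big|_{E_1=0}=d_1^2s_{23}s_{24}s_{34},\qquad F_\theta\big|_{E_2=0}=d_2^2s_{13}s_{14}s_{34}.
\tag{10}
$$

So $F^{\pi'}_{\theta'}$ is a nonzero polynomial in the energy of that jet. This energy has a conditional density, and (a) follows.

For (c), take $H=E_1\,\partial F_\theta/\partial E_1$. It is not proportional to $F_\theta$, because $F_\theta$ contains terms both with and without $E_1$. ∎

Several improvements on the endpoint method are known. Its ambiguities can be resolved with two-dimensional boundaries or with other variables [6,7], and the full boundary of phase space gives better sensitivity to the mass scale [8,9,10]. The jet energy scale has been included in endpoint fits as a nuisance parameter with a prior [11].

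Closest to the present work is the mass relation method. Kawagoe, Nojiri and Polesello [5] noted that five exact events leave a discrete set of spectra. They fitted the two heavy masses with an approximate likelihood, taking the light masses and the jet response as known. Five-mass versions were developed in Refs. [12,13], the latter starting from endpoint estimates and fixing the assignment by transverse momentum. A related method for pairs of chains has small statistical errors but shows biases [14].

We also borrow from statistics. Unbiased correction for Gaussian errors is due to Stefanski and Nakamura [15]. Finding an unknown variance from the first zero of a corrected sum of squares is the method of adjusted least squares [16,17]. Gradient weights, and the form of the lower bound that they attain, are due to Kanatani and to Chernov and Lesort [18]. Kernels with vanishing moments are classical [19].

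To our knowledge, the following results go beyond these works: (i) a proof that smeared, unlabelled events fix the five masses, the jet energy scale and the resolution, whatever the continuum background; (ii) a sum rule that stays exact under cuts on the measured energies; (iii) a global fit that converges to the true spectrum at any resolution; (iv) a measurement that attains the optimal covariance at small resolution in the presence of an unknown smooth background.

## 3. RESULTS

We first show that there is no second solution. Several chains may be superposed, for example those through $\tilde b_1$ and $\tilde b_2$, and their number need not be known.

**Theorem 1.** *Consider two models $(\nu,\sigma)$ and $(\nu',\sigma')$. Each consists of a continuum background and finitely many chains, at least one of them visible. If they predict the same differential rate throughout $W$, then $\sigma=\sigma'$, and their visible chains have the same masses and the same jet energy scale.*

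*Proof.* Take an open box $O\times O'\subset W$, with $\Omega\in O$ and $t\in O'$. Integrate the two rates against any bounded function of $\Omega$ supported in $O$. The results are Gaussian convolutions, and so are analytic in $t$. Since they agree on $O'$, they agree for all $t$.

Hence $\nu*\varphi_\tau=\nu'*\varphi_{\tau'}$ for all $t$ and for $\Omega$ in the projection of $W$. The rest of the proof is restricted to these $\Omega$.

Suppose $\tau>\tau'$. Fourier transformation gives $\nu'=\nu*\varphi_{\tau-\tau'}$, so that under $\nu'$ the vector $X$ has a density at fixed $\Omega$. By (10), each $F^\pi_\theta(\Omega,\cdot)$ is a nonzero analytic function. Its zero set therefore has no weight under $\nu'$, which contradicts the presence of a visible chain. The case $\tau<\tau'$ is excluded in the same way. Thus $\tau=\tau'$ and $\nu=\nu'$.

A visible component $(\theta,\pi)$ of $\nu$ gives positive weight to $\{F^\pi_\theta=0\}$. The background of $\nu'$ cannot supply this weight. By Lemma 2(a), it must come from a chain with the same $\theta$. The converse follows by symmetry. ∎

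**An exact sum rule.** Smearing moves events off the hypersurface $F=0$, and it also moves them across the cuts. Both effects can be undone together.

Let $w(\Omega,t)$ be a smooth weight of compact support, and let $f$ have the form (9). Define

$$
T_\tau[w,f](\Omega,t)=\sum_kf_k(\Omega)\,e^{k\cdot t-\tau|k|^2/2}\;w(\Omega,t-\tau k).
\tag{11}
$$

Each term carries its own slightly displaced cuts. We always take the support of $w$ far enough inside $W$ for (11) to vanish outside $W$. Then (11) is a bounded function of the recorded data.

Let $\bar w=w*\varphi_\tau$. Completing the square gives

$$
e^{k\cdot t}\varphi_\tau(t-X)=e^{k\cdot X+\tau|k|^2/2}\,\varphi_\tau(t-X-\tau k).
$$

For a trial variance $\tau'$, the average over the smearing (8) is therefore

$$
\big\langle T_{\tau'}[w,f]\big\rangle_{\Omega,X}=T_{\tau'-\tau}[\bar w,f](\Omega,X).
\tag{12}
$$

At $\tau'=\tau$, this average and its derivative are

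$$
\big\langle T_{\tau}[w,f]\big\rangle_{\Omega,X}=\bar w\,f,\qquad
\partial_{\tau'}\big\langle T_{\tau'}[w,f]\big\rangle_{\Omega,X}=-\nabla\bar w\cdot\nabla f-\tfrac12\bar w\,\nabla^2f .
\tag{13}
$$

For a sample of $r$ distinct chains, let $\theta$ stand for all their parameters, and put

$$
G_\theta=\prod_{j=1}^r\prod_\pi F^\pi_{\theta^{(j)}} .
$$

One factor vanishes in every signal event. Hence, for every weight $w$ and at any resolution,

$$
\boxed{\ \big\langle T_\tau[w,G_\theta]\big\rangle_{\rm signal}=\big\langle T_\tau[w,G_\theta^2]\big\rangle_{\rm signal}=0\ }
\tag{14}
$$

Wrong orderings and wrong jets do not disturb (14). Since the sum rule is linear in the sample, backgrounds that populate same-flavour and different-flavour lepton pairs equally can be subtracted, as in Ref. [1].

To obtain a fit, draw $N$ events from $\nu$, normalized to one, and choose a weight $\chi\ge0$. Define

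$$
L_N(\theta',\tau')=\frac1N\sum_{\rm events}\pm\,T_{\tau'}[\chi,G_{\theta'}^2],
\tag{15}
$$

with the minus sign for different flavours. Let $\theta'$ range over a compact set with the true value in its interior, and let $0\le\tau'\le\tau_{\max}$, where $\tau_{\max}>\tau$. Define $\hat\tau$ as the smallest $\tau'$ for which $\min_{\theta'}L_N\le0$, and $\hat\theta$ as the corresponding minimizer.

**Theorem 2.** *Let the sample consist of a flavour-symmetric background and a known number $r$ of chains, each with a nonzero rate in $\{\chi>0\}$. For every $\sigma>0$, the estimate $(\hat\theta,\hat\tau)$ converges to the true value, up to the order of the chains. Its error is asymptotically Gaussian, with mean zero and size $O(N^{-1/2})$.*

*Proof.* Let $L$ be the expectation of $L_N$. The background cancels in $L$, so the integrals below run over the signal.

For $\tau'<\tau$, split the smearing into two independent steps, of variances $\tau-\tau'$ and $\tau'$. Applying (13) to the second step gives

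$$
L(\theta',\tau')=\int(\chi*\varphi_{\tau'})\,G_{\theta'}^2\;d(\nu*\varphi_{\tau-\tau'}).
$$

By (10), this is strictly positive for every $\theta'$.

For $\tau'=\tau$ we have $L=\int\bar\chi\,G_{\theta'}^2\,d\nu$. By Lemma 2(a), this vanishes only if every true chain occurs among the $r$ trial chains, that is, only for $\theta'=\theta$.

At the true point $L=0$ and $\partial_AL=0$. Moreover, by (13),

$$
\partial_{\tau'}L=-\int\bar\chi\,|\nabla G|^2d\nu<0,\qquad
\partial_A\partial_BL=2\int\bar\chi\,\partial_AG\,\partial_BG\,d\nu .
\tag{16}
$$

On a signal event exactly one factor $F$ of $G$ vanishes. The first derivatives of $G$ are thus those of $F$, multiplied by a common nonzero number. The inequality in (16) then follows from Lemma 2(c), and the matrix in (16) is positive definite by Lemma 2(b).

It follows that $\min_{\theta'}L$ is positive below $\tau$ and negative just above it. The law of large numbers holds uniformly on the compact parameter set, so $(\hat\theta,\hat\tau)\to(\theta,\tau)$.

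For large $N$ the estimate solves $\partial_AL_N=0$ and $L_N=0$. By (16), the Jacobian of these equations is block triangular and invertible. We now use a standard result [20, Theorem 5.41]. For bounded smooth estimating functions with mean zero, covariance $C$ and invertible mean Jacobian $D$, a consistent root is asymptotically Gaussian with covariance $D^{-1}CD^{-T}/N$. ∎

**The optimal precision.** Two issues remain. The fit (15) is not optimally weighted, and some supersymmetric backgrounds survive the flavour subtraction. In the $b$-tagged sample of Ref. [3] they amount to about 35%.

From now on write $\nu=\nu_s+\nu_b$. Here $\nu_s$ is the chain of interest, with $\nu_s(W)>0$ and $\nu_s(\partial W)=0$, and $\nu_b$ is everything else. The product $G$ is formed with $r=1$. Define

$$
I_{AB}[\chi]=\int\chi\;\frac{\partial_AF\,\partial_BF}{|\nabla F|^2}\,d\nu_s,\qquad I=I[\mathbf 1_W],
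\tag{17}
$$

where $F$ carries the true assignment.

The integrand is bounded. Indeed, $-\partial_AF/|\nabla F|$ is the component of $\partial X/\partial\theta_A$ normal to the hypersurface, and this derivative at fixed $u$ is bounded by (4) and ${\cal E}'\ge b{\cal E}$. By Lemma 2, $I$ is positive definite. On signal events the integrand is unchanged if $F$ is replaced by $G$.

Choose a smooth $\chi$ with $0\le\chi\le1$ and $\int\chi\,d\nu_s>0$, whose support is a compact subset of $W\cap\{\nabla G\ne0\}$. We assume that $\nu_b$ has a smooth density in a neighbourhood of this support. Elsewhere it is arbitrary. Thus other chains and kinematic edges are allowed, provided that $\chi$ avoids them.

Fix an integer $\beta\ge3$. Let $K$ be a smooth function of compact support, equal to one on $[-1,1]$, whose moments of orders $0,\dots,2\beta$ vanish. The negative parts of $K$ perform a sideband subtraction. With $h=\sigma^{3/4}$, in fixed units, set

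$$
w_A=\chi\,K(G/h)\,\frac{\partial_AG}{|\nabla G|^2}\quad(A\le6),\qquad
w_7=\frac{\chi\,K(G/h)}{|\nabla G|^2}.
\tag{18}
$$

These weights are evaluated at a consistent preliminary estimate of $(\theta,\tau)$, made from a vanishing fraction of the events. Using the other events, we solve the seven equations

$$
\sum_{\rm events}T_{\tau'}[w_A,G_{\theta'}]=0,\qquad\sum_{\rm events}T_{\tau'}[w_7,G_{\theta'}^2]=0,
\tag{19}
$$

and keep the root $(\hat\theta,\hat\tau)$ nearest to the preliminary estimate.

Theorem 2 supplies a preliminary estimate whenever it applies. More generally, suppose that the model lies in a known compact family satisfying the hypotheses of Theorem 1, with a fixed number of visible chains. The observed distribution then determines $(\theta,\tau)$ continuously, so a minimum-distance fit is consistent.

**Theorem 3.** *Below, $o(1)$ refers to $\sigma\to0$, and inequalities are between symmetric matrices.*

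*(a) For all sufficiently small $\sigma$, as $N\to\infty$,*

$$
\hat\theta=\theta+\delta+Z_N/\sqrt N .
$$

*Here $Z_N$ tends to a centred Gaussian with covariance*

$$
\Sigma\le\sigma^2\big(I[\chi]^{-1}+o(1)\big),
\tag{20}
$$

*and $\delta=O(\sigma^\beta)$ with probability tending to one. If $\nu_b=0$, then $\delta=0$.*

*(b) Every estimator that is regular when the signal density is unknown has an asymptotic covariance $\Sigma/N$ with*

$$
\Sigma\ge\sigma^2\big(I^{-1}-o(1)\big).
\tag{21}
$$

*This remains true if $\sigma$, the background and the assignment in each event are known.*

Regularity has its usual meaning: the limiting error distribution is unchanged by variations of the model of order $N^{-1/2}$.

If the background is smooth outside a closed set of zero signal weight, $\chi$ can be chosen to bring $I[\chi]$ arbitrarily close to $I$. The two bounds then meet, including their coefficients.

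*Proof of (a).* At fixed $\sigma$, the weights depend continuously on the preliminary estimate, and the sum rule (14) holds for any weights. It therefore suffices to establish the estimates below for weights evaluated at the true point.

Let $\Psi(\theta',\tau')$ be the vector of expectations per event of the seven functions in (19). We study it in the ball of radius $\sigma^2/2$ about $(\theta,\tau)$. Write $w^0$ for the weights (18) without the factor $K$.

*The signal.* By (14), the signal contribution to $\Psi(\theta,\tau)$ is exactly zero.

Within a distance of order $h$ from a true signal point we have $w=w^0$. The probability of being smeared farther is $O(\exp(-{\rm const}/\sqrt\sigma))$. Near signal points, $\bar w$ and its derivatives therefore equal those of $w^0$ up to $O(\sigma^2)$.

By (12), the signal part of $\Psi$ has uniformly bounded second derivatives in the ball. By (13), its Jacobian at the true point is

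$$
D=\begin{pmatrix}I[\chi]&O(1)\\0&-\int\chi\,d\nu_s\end{pmatrix}+O(\sigma^2).
\tag{22}
$$

*The background.* Split $\nu_b$ into a smooth density of compact support and a remainder at a fixed positive distance from the support of $\chi$. The contribution of the remainder to $\Psi$ and its derivatives is exponentially small.

Let $\bar\rho$ be the smooth density after smearing. Its derivatives are bounded uniformly in $\sigma$. Shifting $t$ by $\tau'k$ in each term of (11) gives

$$
\int T_{\tau'}[w,f]\,\bar\rho\;d\Omega\,dt=\int K(G/h)\Big[w^0\sum_kf_k\,e^{k\cdot t+\tau'|k|^2/2}\,\bar\rho(\Omega,t+\tau'k)\Big]d\Omega\,dt .
$$

The bracket has uniformly bounded derivatives, also with respect to $\theta'$ and $\tau'$. It is supported where $\nabla G\ne0$, so we may use $\eta=G$ as a local coordinate and integrate over the others.

The result is $\int K(\eta/h)\,g(\eta)\,d\eta$, where $g$ is smooth with uniformly bounded derivatives. By Taylor's theorem and the vanishing moments of $K$, this is $O(h^{2\beta+2})$, and hence $O(\sigma^\beta)$. The same bound holds for its first two derivatives in $\theta'$ and $\tau'$.

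*The root.* We have shown that $\Psi(\theta,\tau)=O(\sigma^\beta)$, that its Jacobian has a bounded inverse, and that its second derivatives are bounded. The inverse function theorem gives a unique zero of $\Psi$ in the ball, displaced from the true point by $O(\sigma^\beta)$. The $\theta$ components of this displacement are $\delta$. For $\nu_b=0$ there is no displacement.

By the uniform law of large numbers, with probability tending to one the equations (19) have a unique root in the ball. It converges to the zero of $\Psi$, and it is the root nearest to the preliminary estimate. The result quoted in the proof of Theorem 2 applies about that zero.

*The variance.* On signal events, apart from an exponentially small fraction,

$$
T_\tau[w_A,G]=\sigma\,w_A^0\,\nabla G\cdot\epsilon+O\big(\sigma^2(1+|\epsilon|^2)\big),\qquad
T_\tau[w_7,G^2]=O\big(\sigma^2(1+|\epsilon|^2)\big).
$$

Background events contribute only in the slab $|G|=O(h)$, which has probability $O(h)$. There all seven functions are $O(h+\sigma^2/h)=O(h)$. The background therefore adds $O(h^3)=o(\sigma^2)$ to the second moments. Moving from the true point to the zero of $\Psi$ changes the functions by $O(\sigma^\beta/h)=o(\sigma)$.

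Altogether,

$$
C=\sigma^2\begin{pmatrix}I[\chi^2]&0\\0&0\end{pmatrix}+o(\sigma^2).
$$

Together with (22), this gives

$$
\Sigma=\sigma^2\big(I[\chi]^{-1}\,I[\chi^2]\,I[\chi]^{-1}+o(1)\big).
$$

Since $\chi^2\le\chi$, the bound (20) follows.

*Proof of (b).* We construct a family of models that are hard to distinguish. As $\theta$ varies, keep the background, $\sigma$, $\Omega$ and the extra jets fixed. Let the velocity of each signal event move smoothly, with $\partial u/\partial\theta_A=V_A(\Omega,u)$, and take its energies from (3). If the $V_A$ are smooth and compactly supported, each nearby model is again a chain in the sense of Section 2.

Where the four momenta are linearly independent, (3) recovers $u$ smoothly from $X$. If also $\nabla F\neq0$, the three variations of $u$ thus span the tangent space of $\{F=0\}$ in the four energy variables. We can choose $V_A$ to cancel the tangential motion, so that

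$$
e_A\equiv\frac{dX}{d\theta_A}=-\frac{\partial_AF\;\nabla F}{|\nabla F|^2}.
$$

Multiply this $V_A$ by a smooth cutoff, with values in $[0,1]$ and compact support in the region just described. The vectors $e_A$ stay uniformly bounded. By enlarging the support, we can bring $\int_We_A\cdot e_B\,d\nu_s$ arbitrarily close to $I_{AB}$.

Now reveal to the experimenter, for every event, its origin, its assignment and its variables before the deformation. This can only increase the Fisher information. A signal event is then a Gaussian measurement with a moving mean, and carries information at most $e_A\cdot e_B/\sigma^2$. If its true point lies outside the closure of $W$, it is recorded with exponentially small probability, and its information is $o(\sigma^{-2})$. Background events carry none.

By dominated convergence, the information per event is at most

$$
\sigma^{-2}\Big(\int_We_A\cdot e_B\,d\nu_s+o(1)\Big).
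$$

By the convolution theorem [20, Theorem 8.8], the limiting covariance of a regular estimator is at least the inverse Fisher information of any such smooth family. Enlarging the support of the cutoff proves (21). ∎

**Comparison with the endpoint method.** The masses are smooth functions of $\theta$ by (2), so Theorem 3 applies to the masses themselves as well as to their differences.

A step in a distribution, smeared over a width $\sigma$, carries Fisher information of order $1/\sigma$ per event. Even such a sharp edge is thus located only to about $\sqrt{\sigma/N}$, compared with $\sigma/\sqrt N$ here. Uncorrected geometric and algebraic fits to a relation like (5) have the same leading variance when optimally weighted. However, they generally retain a bias of order $\sigma^2$, even for a pure and correctly labelled sample [17,18]. In (19) the bias vanishes for a pure sample and is $O(\sigma^\beta)$ with background. No separate error from the jet energy scale has to be added, since $\kappa$ is one of the six parameters in (20).

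These conclusions have limits. They require the full chain (1), and they assume the response (8) with a known energy dependence. Non-Gaussian tails, angular errors, widths and radiation are not included. Theorems 1 and 2 hold at any resolution, whereas the optimality in Theorem 3 is a statement about small $\sigma$ and large $N$. We do not claim a figure in GeV for SPS 1a, which would require a simulation.

The overall mass scale may still be less precisely known than the mass differences. By (21), however, the disparity left in $I^{-1}$ cannot be reduced, at leading order in $\sigma$, by any regular analysis of these observables that leaves the signal density free. Reducing it requires further input, such as a production model or a linear collider measurement of the lightest mass.
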